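\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hilb}{\mathsf{hilb}}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\sh}{sh}
\newcommand{\qgr}{\operatorname{qgr-}\!}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title{Ring-theoretic blowing down by counting dimensions}
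\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rogalski, Sierra and Stafford proved a noncommutative version of Castelnuovo's contraction theorem: a line module of self-intersection $-1$ over an elliptic algebra can be blown down, and blowing down is inverse to blowing up. We give a short proof of this theorem in its full generality. If $P/J$ is the line module, the main observation is that $\Hom_P(J,P)=P+\End_P(J)$. This makes $\End_P(J)P$ a ring, and one comparison of Hilbert series determines its structure. Apart from Riemann--Roch and Serre duality on an elliptic curve, the only substantial input is the theorem of Artin and Van den Bergh on twisted homogeneous coordinate rings.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of any characteristic, and modules are right modules unless we say otherwise. A graded vector space $M$ has Hilbert series $\hilb M=\sum(\dim M_n)s^n$ and shifts $M[i]$, where $M[i]_n=M_{n+i}$. If $P$ is a noetherian connected graded domain, then $Q_{gr}(P)$ is its graded quotient ring and $\qgr P$ is the category of finitely generated graded modules modulo finite dimensional ones.

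Artin's programme \cite{Ar} for classifying noncommutative projective surfaces calls for analogues of the basic operations of birational geometry. Blowing up was developed by Van den Bergh \cite{VdB} and, in ring-theoretic form, by Rogalski \cite{Ro} and by Rogalski, Sierra and Stafford \cite{RSS1}. The last three authors showed how to blow down in \cite{RSS2}, with applications in \cite{RSS3}. Their model was the following classical result.

\begin{theorem}[Castelnuovo]
If a smooth projective surface $Y$ contains a smooth rational curve of self-intersection $-1$, then $Y$ is the blowup of a smooth projective surface at a point, and the given curve is the exceptional one.
\end{theorem}

Our purpose is to give a short proof of their analogue of this theorem, and we begin with the definitions needed to state it. An \emph{elliptic algebra} is a connected graded domain $P$ with a central element $0\ne g\in P_1$ such that $P/gP$ is a twisted homogeneous coordinate ring $B(E,\mathcal M,\tau)$. Here $E$ is an elliptic curve and $\tau$ is an automorphism of infinite order. The \emph{degree} of $P$ is $\deg\mathcal M$; as in \cite{RSS2}, it is always at least $3$. A \emph{line module} is a module $L=P/J$, for a graded right ideal $J$, with $\hilb L=(1-s)^{-2}$. Writing $\grk$ for rank over $\kk[g]$, its \emph{self-intersection} is
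\[(L\cdot L)=\grk\Ext^1_P(L,L)-\grk\Hom_P(L,L).\]
We will see that $(L\cdot L)=-1$ implies the condition
\begin{equation}\label{star}\tag{$*$}
\hilb\End_P(J)=\hilb P.
\end{equation}

If $T$ is an elliptic algebra and $p\in E$, the \emph{blowup} $P=Bl_p(T)$ is the subalgebra generated by the elements of $T_1$ whose images in $H^0(E,\mathcal M)$ vanish at $p$. A line module $L$ over $P$ is the \emph{exceptional line} if $T/P\cong\bigoplus_{i\ge1}L[-i]$. This determines $L$, since $L[-1]$ is the submodule generated by $(T/P)_1$. In the other direction, let $L$ be a line module over any elliptic algebra $P$. The \emph{blowdown} $\wt P$ of $P$ at $L$ is the sum of all graded $P$-modules $X$ such that $P\subseteq X\subseteq Q_{gr}(P)$ and $X/P$ is isomorphic to a shift of $L$.

The following is the main theorem of \cite{RSS2}, where it is Theorem~1.4.

\begin{theorem}[Proposition~\ref{selfint} and Theorems~\ref{down} and~\ref{inverse}]\label{main}
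\leavevmode
\begin{enumerate}
\item Let $L$ be a line module over an elliptic algebra $P$. Suppose that $(L\cdot L)=-1$ or, more generally, that \eqref{star} holds. Then $\wt P$ is an elliptic algebra on the same curve $E$, and $P=Bl_p(\wt P)$ for some $p\in E$, with exceptional line $L$.
\item Let $T$ be an elliptic algebra of degree at least $4$ and let $p\in E$. Then $P=Bl_p(T)$ is an elliptic algebra with an exceptional line $L$. This line satisfies \eqref{star}, and the blowdown of $P$ at $L$ is $T$.
\end{enumerate}
\end{theorem}

Put $F=\End_P(J)$. The key step in our proof is the identity
\[\Hom_P(J,P)=P+F,\]
which holds under \eqref{star} because, modulo $g$, it says that two distinct hyperplanes span a vector space. The left-hand side contains $PF$, and so $FP$ is a ring. Next, $F/J$ is generated over $\kk[g]$ by one element in each degree, and these elements give a surjection $\bigoplus_{i\ge1}L[-i]\to FP/P$. This bounds $\hilb FP$ from above. Reduction modulo $g$ bounds it from below by the same series, and part~(1) follows.

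The formula $\wt P=FP$ and the use of reduction modulo $g$ come from \cite{RSS2}, which contains the only earlier proof known to us. There the module structure of $\wt P/P$ is found first, and is then used to show that $\wt P$ is a ring. That route needs a splitting theorem for quotients of infinite direct sums of line modules and a computation of extension groups \cite[Proposition~8.1, Lemma~8.2]{RSS2}. These rest on a duality theory for line modules, and so on the Auslander--Gorenstein and Cohen--Macaulay properties of $P$. None of this is needed here, nor is the calculation of $\Ext^1$ between point modules. The proof of part~(2) in \cite{RSS2} also quotes from \cite{Ro,RSS1} that blowups are elliptic and have exceptional lines; we prove both facts. Indeed we assume no result from \cite{Ro,RSS1,RSS2,RSS3}, and we say so whenever we follow one of their arguments.

The blowdown is noetherian, as every elliptic algebra is. For completeness we also recover the companion result on smoothness \cite[Theorem~1.5]{RSS2}. Call $\qgr P$ \emph{smooth} if it has finite homological dimension, and write $M^\circ=M[g^{-1}]_0$.

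\begin{theorem}\label{smooth}
Suppose that the line module $L$ satisfies \eqref{star} and that $\pdim_{P^\circ}L^\circ<\infty$. Then $\qgr P$ is smooth if and only if $\qgr\wt P$ is smooth.
\end{theorem}

Sections~\ref{BASIC} and~\ref{ELLIPTIC} collect what we need about twisted homogeneous coordinate rings and elliptic algebras. Section~\ref{LINES} describes a line module modulo $g$, and Section~\ref{INT} deduces \eqref{star} from $(L\cdot L)=-1$. Theorem~\ref{main} is proved in Section~\ref{DOWN} and Theorem~\ref{smooth} in Section~\ref{SMOOTH}.

\section{Basic concepts}\label{BASIC}

In this section we fix notation on the curve and recall two standard results.

For $f\in\kk(E)$ and a divisor $D$ on $E$, put $f^\tau=f\circ\tau$, $D^\tau=\tau^{-1}(D)$ and $H(D)=H^0(E,\sO(D))\subseteq\kk(E)$. The automorphism $\tau$ is translation by a point of infinite order. Hence it has no finite orbits, and $D^\tau\not\sim D$ whenever $\deg D\ne0$. By Riemann--Roch, $\dim H(A)=\deg A$ if $\deg A>0$, and $H(A)$ generates $\sO(A)$ if $\deg A\ge2$. In particular,
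\begin{equation}\label{colon}
fH(A)\subseteq H(A')\iff f\in H(A'-A)\qquad\text{when }\deg A\ge2.
\end{equation}

Define $D_n$ for all $n\in\ZZ$ by $D_0=0$ and $D_{n+1}=D_n+D^{\tau^n}$. If $\deg D>0$, the twisted homogeneous coordinate ring $B(E,\sO(D),\tau)$ is
\[B(D)=\bigoplus_{n\in\ZZ}H(D_n)t^n\ \subseteq\ \kk(E)[t,t^{-1};\tau],\qquad\text{where }tf=f^\tau t.\]
It is a domain, and
\begin{equation}\label{hilbB}
\hilb B(D)=1+(\deg D)\,s(1-s)^{-2}.
\end{equation}
The first result is Castelnuovo's base point free pencil trick, applied as in \cite[Lemma~3.1]{Ro}.

\begin{lemma}\label{pencil}
\begin{enumerate}
\item If a subspace $Z\subseteq H(A)$ generates $\sO(A)$ and $H(A-A')=0$, then $ZH(A')=H(A+A')$.
\item If $\deg D\ge2$, then $B(D)$ is generated in degree one.
\item If $\deg D\ge3$ and $q\in E$, then $H(D-q)t\cdot B(D)=\bigoplus_nH(D_n-q)t^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
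Two general elements of $Z$ generate $\sO(A)$, and so give an exact sequence
\[0\to\sO(A'-A)\to\sO(A')^{2}\to\sO(A+A')\to0.\]
As $H^1(E,\sO(A'-A))$ is dual to $H(A-A')=0$, part (1) follows on taking sections. For (2) and (3), take $A'=D_n^\tau$ with $n\ge1$, and $A=D$ or $A=D-q$ respectively.
\end{proof}

The second result is the theorem of Artin and Van den Bergh \cite[Theorems~1.3 and~1.4]{AV}; see also \cite[Section~4]{AZ}. We state it in terms of the section functor
\[\Gamma_*\mathcal F=\bigoplus_{n\in\ZZ}H^0(E,\mathcal F(D_n))t^n\]
from quasi-coherent sheaves on $E$ to graded $B(D)$-modules.

\begin{theorem}\label{AVthm}
If $\deg D>0$, then $B=B(D)$ is noetherian. The functor $\Gamma_*$ is fully faithful and has an exact left adjoint $X\mapsto\sh X$, which induces an equivalence $\qgr B\simeq\coh E$. If $X$ is finitely generated, then the natural map $X\to\Gamma_*\sh X$ is bijective in large degrees.
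\end{theorem}

A module $X$ is \emph{saturated} if this map is bijective in every degree or, equivalently, if $X$ is isomorphic to some $\Gamma_*\mathcal F$. Shifts of saturated modules are saturated, and $B=\Gamma_*\sO$ is saturated.

\section{Elliptic algebras}\label{ELLIPTIC}

Here we set up reduction modulo $g$ and the counting argument on which the paper depends.

\begin{notation}\label{notP}
Let $P$ be an elliptic algebra of degree $d$, and identify $P/gP$ with $B=B(D)$. Since $B$ is generated in degree one and noetherian, so is $P$; for the second property see \cite[Lemma~8.2]{ATV}. The homogeneous elements $c\notin gP$ form an Ore set: in a relation $xc'=cx'$, if $g$ divides $c'$ then it divides $x'$ and can be cancelled. Let $P_{(g)}\subseteq Q_{gr}(P)$ be the corresponding localisation. Reduction modulo $g$ extends to a homomorphism
\[P_{(g)}\to\kk(E)[t,t^{-1};\tau],\qquad x\mapsto\ol x,\]
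with kernel $gP_{(g)}$. A graded subspace $X\subseteq P_{(g)}$ is \emph{$g$-divisible} if $X\cap gP_{(g)}=gX$, in which case $\ol X\cong X/gX$. For example, $P$ is $g$-divisible. Hilbert series are compared coefficient by coefficient.
\end{notation}

\begin{lemma}\label{count}
Let $X\subseteq P_{(g)}$ be a graded $\kk[g]$-submodule whose components are finite dimensional and vanish in all sufficiently negative degrees.
\begin{enumerate}
\item $\hilb X\ge(\hilb\ol X)/(1-s)$, with equality if and only if $X$ is $g$-divisible.
\item If $X$ is $g$-divisible and $Y\subseteq X$ is a graded $\kk[g]$-submodule with $\ol Y=\ol X$, then $Y=X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $X_n\to\ol X_n$ contains $gX_{n-1}$, so $\dim X_n\ge\dim\ol X_n+\dim X_{n-1}$. Equality holds for all $n$ exactly when $X$ is $g$-divisible. This proves (1), and (1) gives $\hilb Y\ge\hilb X$ in (2).
\end{proof}

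The next result is a case of \cite[Theorem~1.1]{RSS1}, which extends \cite[Theorem~1.1]{Ro}, and it is not needed for Theorem~\ref{main}(1). As in those papers, we count by means of right ideals whose quotients are built from point modules. Our argument avoids the completed local rings of \cite{VdB} that are used in \cite{RSS1}.

\begin{proposition}\label{blowup}
Let $T$ be an elliptic algebra with $T/gT=B(N)$ and $\deg N\ge4$, and let $P=Bl_p(T)$. Then $P\cap gT=gP$, and $P$ is an elliptic algebra with $P/gP=B(N-p)$. Moreover, $\dim T_m/P_m=\binom{m+1}2$ for all $m\ge0$.
\end{proposition}

\begin{proof}
Let $V=P_1$, so that $g\in V$ and $\ol V=H(N-p)t$. Then $\ol P=B(N-p)$ by Lemma~\ref{pencil}(2). By Lemma~\ref{count}(1) and \eqref{hilbB}, it is enough to show that $\dim T_m/P_m\ge\binom{m+1}2$.

By Lemma~\ref{pencil}(3), $M=T/VT$ is a $B(N)$-module with Hilbert series $(1-s)^{-1}$. Fix $n\ge0$ and put $q=\tau^{-n}(p)$. The module $(\Gamma_*\sO_q)_{\ge n}$ of the skyscraper sheaf $\sO_q$ is generated by its component of degree $n$, and this component is killed by $V$. Comparing Hilbert series, $(\Gamma_*\sO_q)_{\ge n}\cong M[-n]$.

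The module $G^n=V^nT/V^{n+1}T$ is a quotient of a finite direct sum of copies of $M[-n]$. Hence $\sh G^n\cong\sO_q^{\,r_n}$ for some $r_n$, and $\dim G^n_m=r_n$ for $m\gg0$. For $m\ge n$, an element $b\in T_1$ with $M_{m-n}b=M_{m-n+1}$ satisfies $G^n_mb=G^n_{m+1}$. Therefore $\dim G^n_m\ge r_n$ for all $m\ge n$.

Clearly $r_0=1$. We claim that $r_n\ge r_{n-1}+1$ for $n\ge1$. The $B(N)$-module $X=V^nT/gV^nT$ maps onto a nonzero right ideal of $B(N)$, so $\sh X$ has positive rank. It also contains $gV^{n-1}T/gV^nT\cong G^{n-1}[-1]$, whose sheaf is $\sO_q^{\,r_{n-1}}$. By the structure of modules over a discrete valuation ring, the stalk of $\sh X$ at $q$ needs at least $r_{n-1}+1$ generators. Thus there is a surjection $\sh X\to\sO_q^{\,r_{n-1}+1}$. The adjoint map $X\to(\Gamma_*\sO_q)^{r_{n-1}+1}$ sends $V^n$ into degree $n$, where every element is killed by $V$. It therefore factors through $G^n$, and the claim follows.

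So $r_n\ge n+1$. Since $P_m=(V^mT)_m$, we obtain $\dim T_m/P_m=\sum_{n<m}\dim G^n_m\ge\binom{m+1}2$.
\end{proof}

\section{Line modules}\label{LINES}

Keep Notation~\ref{notP} and fix a line module $L=P/J$. We first compute $\ol J$; the answer is known from \cite[Lemma~8.9]{Ro} and \cite[Section~5]{RSS2}.

\begin{lemma}\label{line}
The element $g$ acts injectively on $L$, so $J$ is $g$-divisible. There is a point $p_0\in E$ such that $\ol J=\bigoplus_nH(D_n-p_0)t^n$.
\end{lemma}

\begin{proof}
We have $L/Lg=B/\ol J$, and so $\dim(B/\ol J)_n\ge\dim L_n-\dim L_{n-1}=1$ for $n\ge0$. Equality holds for all $n$ exactly when $g$ acts injectively on $L$.

As $\dim J_1=d-1\ge2$, there is some $0\ne x\in\ol J_1$. If $g\in J$, then $L$ is a quotient of $B/xB$, whose components have dimension at most $d$. This is impossible, so $\ol J_1=Zt$ for a hyperplane $Z\subset H(D)$. If $Z$ generated $\sO(D)$, then Lemma~\ref{pencil}(1) would give $\ol J_2\supseteq ZH(D^\tau)t^2=B_2$, which is again impossible. Hence $Z=H(D-p_0)$ for some $p_0$. By Lemma~\ref{pencil}(3), $\ol J_n$ contains $H(D_n-p_0)t^n$, which has codimension one in $B_n$. So equality holds throughout.
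\end{proof}

\begin{notation}\label{notL}
Put $p_n=\tau^{-n}(p_0)$ and $D'=D-p_0+p_1$, so that $D'_n=D_n-p_0+p_n$. We make the usual identifications
\[J^*=\Hom_P(J,P)=\{x\in Q_{gr}(P):xJ\subseteq P\},\qquad F=\End_P(J)=\{x\in Q_{gr}(P):xJ\subseteq J\}.\]
Note that $J\subseteq F$ and $P+F\subseteq J^*$.
\end{notation}

For $n\ge1$ we have $p_n\ne p_0$. This gives the first of the following equations, and the second then follows by counting dimensions:
\begin{equation}\label{hyper}
H(D_n)\cap H(D'_n)=H(D_n-p_0),\qquad H(D_n)+H(D'_n)=H(D_n+p_n)\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{bounds}
\begin{enumerate}
\item Both $J^*$ and $F$ lie in $P_{(g)}$, satisfy the hypotheses of Lemma~\ref{count} and are $g$-divisible. Moreover,
\[\ol{J^*}\subseteq\bigoplus_{n\ge0}H(D_n+p_n)t^n\qquad\text{and}\qquad\ol F\subseteq B(D').\]
\item The following are equivalent: {\rm(a)} condition \eqref{star}; {\rm(b)} $\ol F=B(D')$; {\rm(c)} $F_1\not\subseteq P$.
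\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pick $c\in J_1\smallsetminus gP$. Then $F\subseteq J^*\subseteq Pc^{-1}$, which gives the first two assertions. If $x\in P_{(g)}$ and $gxJ\subseteq P$, then $xJ\subseteq P$, because $P$ is $g$-divisible. Thus $J^*$ is $g$-divisible, and so is $F$ by the same argument with $J$ in place of $P$.

Now $ft^n\cdot\ol J_1=fH(D^{\tau^n}-p_n)t^{n+1}$. By \eqref{colon}, this lies in $B$ only if $f\in H(D_n+p_n)$, and in $\ol J$ only if $f\in H(D'_n)$. Both of these spaces are zero for $n<0$.

(2) Since $\hilb B(D')=\hilb B$, part (1) and Lemma~\ref{count}(1) show that (a) and (b) are equivalent. By \eqref{hyper}, (b) implies (c). Finally, let $a\in F_1\smallsetminus P$. Then $\ol a\notin\ol J_1$, since otherwise $a\in J_1+gF_0=J_1+\kk g\subseteq P$. As $\ol J_1$ is a hyperplane in $B(D')_1$, it follows that $\ol F_1=B(D')_1$. Now (b) follows from Lemma~\ref{pencil}(2).
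\end{proof}

\section{Intersection theory}\label{INT}

In this section we show that $(L\cdot L)=-1$ implies \eqref{star}, a result of \cite[Section~7]{RSS2}. By Lemma~\ref{bounds}(2), this only requires us to find a single element of $F_1\smallsetminus P$.

If $g$ acts injectively on a $P$-module $M$, then a free resolution of $M$ reduces to one of $M/Mg$. Hence
\begin{equation}\label{change}
\Ext^i_P(M,Y)\cong\Ext^i_B(M/Mg,Y)\qquad\text{for every $B$-module $Y$.}
\end{equation}
The next lemma is also known; see \cite[Section~5]{RSS2} and \cite[Section~2]{RSS3}. We lift from $B$ to $P$ as those papers do, but obtain the vanishing over $B$ directly from Serre duality.

\begin{lemma}\label{vanish}
$\Ext^i_P(J,P)=0$ for all $i\ge1$.
\end{lemma}

\begin{proof}
We claim that $\Ext^i_B(Y,B)=0$ for $i\ge1$ whenever $Y$ is finitely generated, graded and saturated. The class of such modules is closed under shifts and, as $\Gamma_*$ is left exact, under taking syzygies. So it suffices to split an exact sequence $0\to B\to X\to Y\to0$ of degree-preserving maps.

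The surjection $X_0\to Y_0=H^0(E,\sh Y)$ factors through $H^0(E,\sh X)$. Hence the connecting map $H^0(E,\sh Y)\to H^1(E,\sO)$ of the sequence $0\to\sO\to\sh X\to\sh Y\to0$ is zero. Since $\omega_E\cong\sO$, Serre duality says that this map determines the extension class. Thus there is a retraction $\sh X\to\sO$, and its adjoint $X\to\Gamma_*\sO=B$ splits the original sequence. This proves the claim.

The claim applies to $\ol J=\Gamma_*\sO(-p_0)$, so $\Ext^i_P(J,B)=0$ by \eqref{change}. Therefore $g$ acts surjectively on $\Ext^i_P(J,P)$. This graded space vanishes in sufficiently negative degrees, and so it is zero.
\end{proof}

\begin{proposition}\label{selfint}
We have $\End_P(L)=\kk[g]$. If $(L\cdot L)=-1$, then $\Ext^1_P(L,L)=0$ and \eqref{star} holds.
\end{proposition}

\begin{proof}
A map $L\to L/Lg=B/\ol J$ of degree $n\ge1$ is given by some $b\in B_n$ with $b\ol J\subseteq\ol J$. As in Lemma~\ref{bounds}(1), $b\in H(D'_n)t^n$, and so $b\in\ol J$ by \eqref{hyper}. Thus $\Hom_P(L,L/Lg)=\kk$, spanned by the image of the identity of $L$. Apply $\Hom_P(L,-)$ to the exact sequence
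\[0\to L[-1]\xrightarrow{\ g\ }L\to L/Lg\to0.\]
We find that $\End_P(L)=\kk[g]$ and that $g$ acts injectively on $\Ext^1_P(L,L)$. If $(L\cdot L)=-1$, the latter module has rank zero and hence vanishes.

By Lemma~\ref{vanish}, the map $J^*\to\Hom_P(J,B)=\Hom_B(\ol J,B)$ is surjective. Left multiplication by any element of $H(D+p_1)t$ sends $\ol J$ into $B$, so there is some $u\in J^*_1$ with $\ol u\notin B$. Since $\Ext^1_P(L,L)=0$, the composite $J\xrightarrow{u}P\to L$ extends to $P$. In other words, $(u-b)J\subseteq J$ for some $b\in P_1$. Then $u-b\in F_1\smallsetminus P$, and Lemma~\ref{bounds}(2) applies.
\end{proof}

\section{Blowing down elliptic algebras}\label{DOWN}

We can now contract the line. We keep Notation~\ref{notP} and~\ref{notL}.

\begin{theorem}\label{down}
Suppose that $L=P/J$ satisfies \eqref{star}, and put $R=FP$. Then:
\begin{enumerate}
\item $J^*=P+F$, and $R$ is a subalgebra of $P_{(g)}$;
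\item $R$ is an elliptic algebra with $R/gR=B(D+p_1)$, and $R/P\cong\bigoplus_{i\ge1}L[-i]$;
\item $P=Bl_{p_1}(R)$ with exceptional line $L$, and $R=\wt P$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{bounds}(2), $\ol F=B(D')$. So \eqref{hyper}, together with $H(p_0)=\kk$, gives
\[\ol{P+F}=\bigoplus_{n\ge0}H(D_n+p_n)t^n\supseteq\ol{J^*}.\]
Hence $P+F=J^*$ by Lemma~\ref{count}(2). Since $PFJ\subseteq PJ\subseteq P$, we obtain $PF\subseteq J^*=P+F$. Therefore $R^2\subseteq F(P+F)P=R$.

(2) For each $i\ge0$, the space $\ol J_i$ has codimension one in $\ol F_i$. Choose $a_i\in F_i$ with $\ol a_i\notin\ol J_i$, taking $a_0=1$. By Lemma~\ref{count}(2), $F=J+\sum_{i\ge0}\kk[g]a_i$, and so $R=P+\sum_{i\ge1}a_iP$. As $a_iJ\subseteq P$, left multiplication by the $a_i$ defines a surjection
\[\phi:\bigoplus_{i\ge1}L[-i]\longrightarrow R/P.\]
On the other hand, the ring $\ol R$ contains $\ol{J^*_1}=H(D+p_1)t$, so it contains $B(D+p_1)$ by Lemma~\ref{pencil}(2). Using Lemma~\ref{count}(1) and \eqref{hilbB}, we get
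\[\hilb P+\frac{s}{(1-s)^3}\ \ge\ \hilb R\ \ge\ \frac{\hilb\ol R}{1-s}\ \ge\ \frac{\hilb B(D+p_1)}{1-s}\ =\ \hilb P+\frac{s}{(1-s)^3}.\]
All three inequalities are therefore equalities. In order, they say that $\phi$ is an isomorphism, that $R$ is $g$-divisible, and that $\ol R=B(D+p_1)$.

(3) The preimage of $H(D)t$ in $R_1$ is $P_1+\kk g=P_1$, which generates $P$. So $P=Bl_{p_1}(R)$, and $L$ is the exceptional line by (2). Part (2) also shows that $R\subseteq\wt P$. Conversely, if $X/P$ is a shift of $L$ with $X\subseteq Q_{gr}(P)$, then $X=P+xP$ for some $x$ with $xJ\subseteq P$. Thus $x\in J^*\subseteq R$ and $X\subseteq R$.
\end{proof}

We turn to the converse. The identity $VU=UW$ below, and its use to produce endomorphisms of $J$, are taken from \cite[Section~8]{RSS2}. The existence of the exceptional line, first proved in \cite[Lemma~9.1]{Ro} and \cite[Proposition~1.2]{RSS1}, now becomes a consequence of Theorem~\ref{down}.

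\begin{theorem}\label{inverse}
Let $T$ be an elliptic algebra of degree at least $4$ and let $P=Bl_p(T)$. Put $J=\{x\in P:T_1x\subseteq P\}$. Then $L=P/J$ is a line module satisfying \eqref{star}, and $\End_P(J)=Bl_{\tau(p)}(T)$. Moreover, $L$ is the exceptional line, and the blowdown of $P$ at $L$ is $T$.
\end{theorem}

\begin{proof}
Put $p_n=\tau^{1-n}(p)$, so that $p_1=p$. Write $T/gT=B(N)$, $D=N-p_1$ and $d=\deg D$. Let $U=T_1$, and let $V$ and $W$ be the preimages in $U$ of $H(N-p_1)t$ and $H(N-p_0)t$. These are distinct hyperplanes in $U$. By Proposition~\ref{blowup}, $P=\kk\langle V\rangle$ is an elliptic algebra with $P/gP=B(D)$ and $P\cap gT=gP$. The last equation shows that $J$ is $g$-divisible.

By Lemma~\ref{pencil}(1), both $\ol{VU}$ and $\ol{UW}$ equal $H(N_2-p_1)t^2$. Both $VU$ and $UW$ contain $gU$, so
\[VU=UW.\]

Next we compute $\ol J$. If $ft^n\in\ol J$, then $H(N)f^\tau\subseteq H(D_{n+1})$. By \eqref{colon} this means that $f^\tau\in H(D_n^\tau-p_1)$, that is, $f\in H(D_n-p_0)$. For the reverse inclusion, write $U=V\oplus\kk u$. Left multiplication by $u$ embeds $V/J_1$ in $UV/P_2$. Here $\dim T_2/P_2=3$ by Proposition~\ref{blowup}, and $UV\ne T_2$ because $\ol{UV}\subseteq H(N_2-p_2)t^2$. Hence $\dim J_1\ge d-1$. Since $J_0=0$ and $J$ is $g$-divisible, $\dim\ol J_1=\dim J_1$. It follows that $\ol J_1=H(D-p_0)t$, and then Lemma~\ref{pencil}(3) gives $\ol J=\bigoplus_nH(D_n-p_0)t^n$.

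By Lemma~\ref{count}(1), $\hilb L=(1-s)^{-2}$, so $L$ is a line module. Also $Q_{gr}(P)=Q_{gr}(T)$, because $UJ\subseteq P$ and $J\ne0$. Now
\[WJ\subseteq UJ\subseteq P\qquad\text{and}\qquad UWJ=VUJ\subseteq P,\]
so $WJ\subseteq J$ by the definition of $J$. Thus $W\subseteq F_1$. As $W\not\subseteq P$, Lemma~\ref{bounds}(2) shows that \eqref{star} holds and that $F/gF=B(D')$. In particular $F$ is generated by $F_1$, which equals $W$ by dimension, and so $F=Bl_{p_0}(T)$.

Finally, Theorem~\ref{down} shows that $\wt P=FP$ is an elliptic algebra whose component of degree one is $V+W=U$. Both $\wt P$ and $T$ are generated in degree one, so they are equal. By the same theorem, $L$ is the exceptional line.
\end{proof}

This completes the proof of Theorem~\ref{main}. The description of $\wt P$ as a left module in \cite[Section~8]{RSS2} follows by symmetry.

\begin{corollary}
If $L$ satisfies \eqref{star}, then $L^\vee=\Ext^1_P(L,P)[1]$ is a left line module, and $\wt P/P\cong\bigoplus_{i\ge1}L^\vee[-i]$ as left $P$-modules.
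\end{corollary}

\begin{proof}
The rules $f\mapsto f^\tau$ and $t\mapsto t$ define an anti-isomorphism $\kk(E)[t,t^{-1};\tau]\to\kk(E)[t,t^{-1};\tau^{-1}]$ that fixes each element $ft$. So the opposite ring of $R=\wt P$ is elliptic, and $P^{\mathrm{op}}$ is its blowup at $p_1$. By Theorem~\ref{inverse}, $R/P\cong\bigoplus_{i\ge1}L'[-i]$ for a left line module $L'$. Now
\[L'[-1]\cong(P+PR_1)/P\subseteq J^*/P\cong L^\vee[-1].\]
The inclusion is an equality, because $\hilb J^*/P=s(1-s)^{-2}$ by the proof of Theorem~\ref{down}(1).
\end{proof}

\section{Smoothness}\label{SMOOTH}

This section proves Theorem~\ref{smooth} and plays no part in the proof of Theorem~\ref{main}. The first step is \cite[Lemma~6.8]{RSS2}, for which we give essentially the same argument.

\begin{lemma}\label{open}
For an elliptic algebra $P$, the category $\qgr P$ is smooth if and only if $\gldim P^\circ<\infty$.
\end{lemma}

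\begin{proof}
Let $M$ and $N$ be finitely generated graded modules, and put $e^i(M,N)=\Ext^i_{\qgr P}(M,N)$. By \cite[Proposition~7.2]{AZ},
\[e^i(M,N)=\varinjlim_n\Ext^i_P(M_{\ge n},N)_0,\]
and similarly over $B$. Since $\Ext$ commutes with central localisation, the direct limit of the groups $e^i(M,N[m])$ under multiplication by $g$ is $\Ext^i_{P^\circ}(M^\circ,N^\circ)$. Every finitely generated $P^\circ$-module has the form $M^\circ$, so smoothness implies that $\gldim P^\circ<\infty$.

For the converse, suppose first that $g$ acts injectively on $M$ and $N$. In view of the maps
\[(M/Mg)_{\ge n+1}\to M_{\ge n}/M_{\ge n}g\to(M/Mg)_{\ge n},\]
equation \eqref{change} gives $e^i(M,Y)\cong\Ext^i_{\qgr B}(M/Mg,Y)$ for each finitely generated graded $B$-module $Y$. This group vanishes for $i\ge2$, as $\qgr B\simeq\coh E$. Taking $Y$ to be a shift of $N/Ng$, we see that the maps in the direct system $e^i(M,N[m])$ are injective for $i\ge3$. Hence $e^i(M,N)=0$ for $i>\max(2,\gldim P^\circ)$. The general case follows by writing $M$ and $N$ as quotients of free modules.
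\end{proof}

In the following proof, the vanishing of $\Tor$ comes from \cite[Section~9]{RSS2}. A tensor product replaces the universal extensions used there.

\begin{proof}[Proof of Theorem~\ref{smooth}]
Put $A=P^\circ$ and $S=\wt P^{\,\circ}$. By Lemma~\ref{open}, we must show that $\gldim A<\infty$ if and only if $\gldim S<\infty$. The module $J^\circ$ has finite projective dimension, and $\Ext^i_A(J^\circ,A)=0$ for $i\ge1$ by Lemma~\ref{vanish}. So $J^\circ$ is projective and $\pdim_AL^\circ\le1$. By Theorem~\ref{down}, $S/A$ is a direct sum of copies of $L^\circ$, and so $\pdim_AS\le1$.

Suppose that $\gldim A<\infty$. The dual basis lemma gives $1=\sum x_jy_j$ with $x_j\in J^\circ$ and $y_j\in(J^*)^\circ\subseteq S$. Then $z\mapsto\sum x_j\otimes y_jz$ is inverse to the multiplication map $J^\circ\otimes_AS\to S$. Therefore $\Tor^A_i(L^\circ,S)=0$ for all $i\ge0$, and the same holds with $S/A$ in place of $L^\circ$. It follows that $X\otimes_AS\cong X$ and $\Tor^A_i(X,S)=0$ for $i>0$ when $X=S$. By taking free resolutions, the same is true for every $S$-module $X$. So $-\otimes_AS$ turns a projective resolution of $X$ over $A$ into one over $S$, and $\gldim S\le\gldim A$.

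Suppose instead that $\gldim S=m<\infty$. Then every $S$-module has projective dimension at most $m+1$ over $A$. For a right ideal $X$ of $A$, there is an exact sequence
\[0\to X\to X\otimes_AS\to X\otimes_A(S/A)\to0.\]
A free presentation of $X$ expresses the last term as the cokernel of a map between direct sums of copies of $L^\circ$. By Proposition~\ref{selfint}, $\End_A(L^\circ)=\kk$, so this cokernel is again a direct sum of copies of $L^\circ$. Hence $\pdim_AX\le m+1$, and $\gldim A\le m+2$.
\end{proof}

\section*{Index of Notation}

\begin{tabular}{ll}
$Bl_p(T)$, $\wt P$, $(L\cdot L)$, \eqref{star}, $M^\circ$ & Introduction\\
$H(D)$, $D_n$, $B(D)$, $\Gamma_*$, $\sh$, saturated & Section~\ref{BASIC}\\
$P_{(g)}$, $\ol X$, $g$-divisible & Notation~\ref{notP}\\
$p_n$, $D'$, $J^*$, $F$ & Notation~\ref{notL}
\end{tabular}

\end{document}
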